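# Gaussian critical values for $U$-statistics without a Gaussian limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $U$-statistic of an exchangeable array can be degenerate to an unknown order. Its limit then need not be Gaussian, and its variance need not be consistently estimable. We show that the normal critical value remains valid in all these regimes when it is used in a likelihood-type interval instead of a Wald interval. The interval is an explicit function of the data and involves no sample splitting, randomization or tuning parameter. Under a Lindeberg condition, it has uniform asymptotic coverage at least $1-\alpha$ and expected length of the order of the true standard deviation. It agrees with the usual interval in the absence of degeneracy. The result covers arrays with any number of indices, networks and independent samples. It also covers kernels whose size is a small fixed fraction of the sample, provided their Hoeffding variances decay. The proof combines a dimension-free Gaussian inequality, derived from Klartag's needle decomposition, with an invariance principle for the iterated jackknife. A spectral diagnostic additionally recovers the oracle interval in degenerate Gaussian regimes.

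## 1 Introduction

Let $\mathcal V$ be a finite set of vertices, such as the rows and columns of a matrix, the nodes of a network or the units of a sample. We consider the average

$$
U_N=\frac1{|\mathcal W|}\sum_{W\in\mathcal W}H_W \tag{1}
$$

of a symmetric statistic $H_W$ over all subarrays $W$ of a given size, and we seek a confidence interval for $\theta_N=\mathbb E[H_W]$. Multiway means, subgraph densities, Hoeffding's $U$-statistics and subsampled ensembles all have this form.

The difficulty is degeneracy. When the low-order Hoeffding projections are small, the standard deviation $\sigma_N$ of $U_N$ changes order and the limit can be non-Gaussian. Menzel (2021) showed that the limit cannot be estimated uniformly, even for the mean of a matrix. For row-column exchangeable arrays, Le Minh (2026) located the boundary of the Gaussian region. Beyond it, that paper uses a block interval whose length can exceed $\sigma_N$ by a diverging factor. We show that the normal quantile can be used on both sides of the boundary, with no loss of rate.

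### 1.1 Contributions

**Main result: one interval for all regimes.** The iterated jackknife differences of $U_N$ define a polynomial that describes how $U_N$ responds to reweighting the vertices. Our interval is the range of certain one-dimensional averages of this polynomial, calibrated by $z=\Phi^{-1}(1-\alpha/2)$. Theorem 1 proves uniform coverage and expected length $O(\sigma_N)$. For kernels of bounded size, uniform integrability of the squared normalized projections suffices. No compactness, rank or connectedness assumption is made.

**A closed form.** The interval is contained in the jackknife interval enlarged by explicit spectral norms (Cor. 3). For the mean of an $m\times n$ matrix with doubly centered version $\widetilde Y$, the $95\%$ interval is

$$
\bar Y\pm\Big(1.96\,\mathrm{se}_{\rm jack}+2.42\,\frac{\|\widetilde Y\|_{\rm op}}{(m-1)(n-1)}\Big).
$$

**The underlying Gaussian inequality.** For a function $F$ of a Gaussian vector, the same construction covers $\mathbb E F$ with probability at least $1-\alpha$, in every dimension (Thm. 4). Neither of its two calibration constants can be lowered (Prop. 5).

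**Efficiency in degenerate Gaussian regimes.** A diagnostic built from spectral norms selects a Wald interval when this is safe (Thm. 6). In the setting of Le Minh (2026), this removes the eighth-moment and projection assumptions of the procedure given there, as well as its loss of rate.

Our coverage statements for arrays are asymptotic and come without a rate. In non-Gaussian regimes, the coverage can exceed $1-\alpha$.

### 1.2 Relation to earlier work

The closest work is Le Minh (2026), whose grouped projections we use. For two-way means and regressions, uniformly valid conservative procedures are due to Menzel (2021), Davezies et al. (2025) and Hounyo and Lin (2026). Hounyo et al. (2026) obtain uniformly exact coverage for two-way data by changing the estimator, at a slower rate under degeneracy. Chatterjee et al. (2024) treat network moments at fixed graphons. The convex hull method of Kuchibhotla et al. (2024) adapts to unknown rates, but it splits the sample and needs a bound on, or an estimate of, the median bias. For kernels of growing size, the intervals of Mentch and Hooker (2016), Wager and Athey (2018) and Peng et al. (2022) rest on asymptotic normality.

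Our interval modifies the Euclidean likelihood interval (Owen, 2001). Andrews and Mikusheva (2016) handle nonlinearity in Gaussian models differently, through critical values that depend on curvature and dimension. The reduction to one dimension recalls the least favorable submodels of Stein (1956). We carry it out with the localization method (Lovász and Simonovits, 1993), in the form due to Klartag (2017), and with inequalities of Szarek and Werner (1999) and Hargé (2004). The bounds of Latała (2006) and Adamczak and Wolff (2015) also involve norms of higher derivatives. They use population norms and unspecified constants, whereas ours uses the derivatives at the observed point.

Iterated jackknives go back to Efron and Stein (1981) and Houdré (1997). Our invariance principle uses Lindeberg replacement as in Mossel et al. (2010), and symmetrization as in O'Donnell (2014, Ch. 10).

### 1.3 Outline

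Section 2 defines the model and the interval. Section 3 states the main theorem and the Gaussian inequality. Section 4 treats degenerate Gaussian regimes, and Section 5 gives applications. All proofs are in the supplementary material below.

### 1.4 Notation and convention

We fix $\alpha\in(0,1)$ and put $z=\Phi^{-1}(1-\alpha/2)$ and $C_z=\sqrt2\,e^{z^2/2}$. We write $g_0$ for a standard normal variable, $g$ for a standard Gaussian vector, and $|u|$ for the Euclidean norm. For $u\in\mathbb R^{\mathcal V}$ and $A\subseteq\mathcal V$, let $u^A=\prod_{v\in A}u_v$. Falling and rising factorials are $(x)_k$ and $x^{(k)}$.

Limits are taken along arbitrary sequences of models indexed by $N$. Each conclusion therefore holds uniformly over any class on which the assumptions hold uniformly.

## 2 Framework and preliminaries

### 2.1 Exchangeable arrays with drifting laws

The set $\mathcal V$ contains $n_i$ vertices of type $i$, for finitely many types. A *subarray* is a set $W\subseteq\mathcal V$ with $p_i\ge1$ vertices of each type $i$. Let $(\xi_B)_{\varnothing\ne B\subseteq\mathcal V}$ be independent uniform variables. We assume that

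$$
H_W=\phi\big((\xi_B)_{\varnothing\ne B\subseteq W}\big),\qquad \mathbb E[H_W^2]<\infty,
$$

where $\phi$ is invariant under type-preserving relabelings. By the Aldous–Hoover–Kallenberg representation (Kallenberg, 2005), this covers symmetric kernels of dissociated arrays that are separately or jointly exchangeable. It also covers independent samples. Only the values $H_W$ are used by our procedures.

The function $\phi$ and the numbers $n_i,p_i$ may all depend on $N$. Throughout,

$$
L_N:=\min_in_i\to\infty,\qquad \rho_N:=\max_i p_i/n_i\le1/18 .
$$

The sizes $n_i$ need not be comparable. The *order* of the kernel is $\sum_ip_i$. We assume $\sigma_N^2=\operatorname{Var}(U_N)>0$, since otherwise all our intervals reduce to $\{\theta_N\}$.

### 2.2 The vertex-indexed Hoeffding decomposition

Let $\mathcal F_B=\sigma(\xi_C:C\subseteq B)$. For a nonempty set $S$ contained in a subarray $W$, with $s_i$ vertices of type $i$, put

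$$
X_S=\sum_{B\subseteq S}(-1)^{|S\setminus B|}\,\mathbb E[H_W\mid\mathcal F_B],\qquad
c_S=\prod_i\frac{(p_i)_{s_i}}{(n_i)_{s_i}},\qquad Z_S=\frac{c_SX_S}{\sigma_N}.
$$

By symmetry, $X_S$ does not depend on $W$. Set $Z_S=0$ for every other $S$. The variable $Z_S$ is $\mathcal F_S$-measurable, and $\mathbb E[Z_S\mid\mathcal F_B]=0$ unless $S\subseteq B$. Hence the $Z_S$ are orthogonal, and

$$
\frac{U_N-\theta_N}{\sigma_N}=\sum_SZ_S,\qquad \sum_S\mathbb E[Z_S^2]=1 .
$$

The contribution of a vertex $v$ is $\mathrm{Inf}_v=\sum_{S\ni v}Z_S^2$. Our two assumptions are as follows.

**(Li)** $\displaystyle\Lambda_N:=\sum_v\mathbb E\big[\min(\mathrm{Inf}_v,\mathrm{Inf}_v^{3/2})\big]\to0$.

**(H)** $\displaystyle\kappa_N:=\sum_S5^{|S|}\,\mathbb E[Z_S^2]$ is bounded.

For a sample mean, (Li) is Lindeberg's condition. Assumption (H) is automatic when the order is bounded.

### 2.3 The needle interval

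Let $U^{(-B)}$ be the statistic (1) computed without the vertices of $B$. For $A$ contained in a subarray, define

$$
\Delta_A=\sum_{B\subseteq A}(-1)^{|B|}U^{(-B)},
$$

and set $\Delta_A=0$ otherwise. Thus $\Delta_\varnothing=U_N$. The sum $\widehat J_1=\sum_v\Delta_{\{v\}}^2$ is the jackknife variance estimate without the factors $(n_i-1)/n_i$. Put

$$
\widehat Q(u)=\sum_A\Delta_Au^A .
$$

This polynomial plays the role of the statistic recomputed with vertex weights $1+u_v$. Indeed, $\widehat Q(-\mathbf 1_B)=U^{(-B)}$ when $B$ lies in a subarray.

**Definition 1.** A *needle law* is a probability measure on $\mathbb R$ that is a point mass or has a log-concave density with respect to $\mathcal N(0,1)$. Let $\mathfrak N_z$ be the set of needle laws with mean in $[-z,z]$. The *needle interval* $\mathcal I_N$ is the smallest closed interval containing all the numbers

$$
\int\widehat Q(tu)\,\nu(\mathrm dt),\qquad |u|\le1,\quad\nu\in\mathfrak N_z .
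$$

With point masses only, this would be the range of $\widehat Q$ over the ball of radius $z$, a Euclidean likelihood interval with $\chi_1^2$ calibration. The needle interval also allows smoothing along a single direction.

## 3 Uniform inference in all regimes

### 3.1 Main theorem

**Theorem 1.** *Assume (Li) and (H).*

1. *$\liminf_N\mathbb P(\theta_N\in\mathcal I_N)\ge1-\alpha$.*
2. *For every $N$, the expected length of $\mathcal I_N$ is at most $2C_z\kappa_N^{1/2}\sigma_N$.*
3. *If $\sum_v\mathbb E[Z_{\{v\}}^2]\to1$, then the endpoints of $\mathcal I_N$ are $U_N\pm z\sigma_N+o_P(\sigma_N)$, and the coverage tends to $1-\alpha$.*

The proof is in Section S4. The next result gives sufficient conditions for the assumptions.

**Proposition 2.**

1. *If the order is $d$, then $\kappa_N\le5^d$. In general, for every integer $r\ge0$,*
$$\kappa_N\le5^r+(5\rho_N)^{r+1}\operatorname{Var}(H_W)/\sigma_N^2 .$$
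2. *Assume (H). Suppose that, for each $k$, the variables $X_S^2/\mathbb E[X_S^2]$ with $|S|=k$ and $X_S\ne0$ are uniformly integrable over $N$ and $S$. Then (Li) holds.*

Theorem 1 thus applies at every fixed law and fixed kernel with finite variance. It also applies uniformly under assumption (M4) of Le Minh (2026), which bounds the kurtosis of the graph projections whose orthogonal sum is $X_S$. For a sample mean, the condition in part 2 is the one under which Romano (2004) proves uniform validity of the $t$-test.

### 3.2 A closed form

For $j,l\ge1$, let $\Delta^{[j,l]}$ be the matrix indexed by pairs of sets $(B,C)$ with $|B|=j$ and $|C|=l$. Its entry is $\Delta_{B\cup C}$ when $B\cap C=\varnothing$, and zero otherwise. Put $m_k=\mathbb E|z+g_0|^k$.

**Corollary 3.** *The interval*

$$
U_N\pm\Big(z\widehat J_1^{1/2}+\sum_{k\ge2}\frac{m_k}{k\sqrt{(k-1)!}}\,\big\|\Delta^{[1,k-1]}\big\|_{\rm op}\Big) \tag{2}
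$$

*contains $\mathcal I_N$ and satisfies all the conclusions of Theorem 1.*

For bounded order, (2) is computable in polynomial time. Its coefficient for $k=2$ is $(z^2+1)/2$.

### 3.3 The Gaussian inequality

The calibration by $z$ comes from the following nonasymptotic result, proved in Section S1.

**Theorem 4.** *Let $F:\mathbb R^n\to\mathbb R$ be continuous, with at most exponential growth. With probability at least $1-\alpha$,*

$$
\inf_{u,\nu}\int F(g+tu)\,\nu(\mathrm dt)\ \le\ \mathbb E F(g)\ \le\ \sup_{u,\nu}\int F(g+tu)\,\nu(\mathrm dt),
$$

*where $u$ ranges over the unit ball and $\nu$ over $\mathfrak N_z$.*

The reason is that $\mathbb R^n$ splits into segments on each of which $F$ has conditional mean $\mathbb EF$. Given its segment, $g$ is a one-dimensional observation that is at least as concentrated as $g_0$. The segment is unknown, so the interval allows for all possible ones.

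**Proposition 5.** *For nonconstant affine $F$, the probability in Theorem 4 equals $1-\alpha$. If $\mathcal N(0,1)$ is replaced in Definition 1 by $\mathcal N(0,s^2)$ with $s<1$, or if only point masses are allowed, then for every $z$ the infimum of this probability over polynomials $F$ is zero.*

**Example 1.** For $F(x)=x^2-1$, the jackknife-type interval $F(g_0)\pm1.96|F'(g_0)|$ covers $\mathbb EF=0$ with probability about $0.81$. The interval of Theorem 4 is $[(|g_0|-z)_+^2-1,\ (|g_0|+z)^2]$.

## 4 Matching the oracle in Gaussian regimes

In a degenerate Gaussian regime of degree $d$, the jackknife overstates the variance by a factor $d$ (Le Minh, 2026, Prop. 7), so (2) is too long by a constant factor. To remove this factor, define

$$
\widehat V=\sum_{A\ne\varnothing}(-1)^{|A|+1}\Delta_A^2,\qquad \widehat R=\max_{j,l\ge1}\big\|\Delta^{[j,l]}\big\|_{\rm op}.
$$

Take any deterministic positive sequence $\varepsilon_N\to0$. Let $\mathcal I_N^*$ be the interval $U_N\pm z\widehat V^{1/2}$ when $\widehat V>0$ and $\widehat R\le\varepsilon_N\widehat V^{1/2}$. Otherwise, let $\mathcal I_N^*=\mathcal I_N$.

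**Theorem 6.** *Under (Li) and (H), $\mathcal I_N^*$ satisfies parts 1 and 2 of Theorem 1. If moreover $\widehat R=o_P(\varepsilon_N\sigma_N)$, then its endpoints are $U_N\pm z\sigma_N+o_P(\sigma_N)$ and its coverage tends to $1-\alpha$.*

Le Minh (2026) measures departure from the Gaussian regime by a contraction index $\Upsilon_N$. This index controls our diagnostic.

**Proposition 7.** *In the row-column setting of Le Minh (2026), under (M4),*

$$\widehat R/\sigma_N=O_P\big(L_N^{-1/8}+\Upsilon_N^{1/16}\big).$$

For example, with $\varepsilon_N=1/\log L_N$, the interval $\mathcal I_N^*$ matches the oracle interval whenever $\Upsilon_N=o((\log L_N)^{-16})$. By Proposition 2 and Theorem 6 of that paper, this includes every fixed law satisfying (M4) at which the limit is Gaussian.

## 5 Applications

### 5.1 The two-way mean

For the mean of an $m\times n$ matrix, let $\widetilde Y_{ij}=Y_{ij}-\bar Y_{i\cdot}-\bar Y_{\cdot j}+\bar Y$. For a row $i$ and a column $j$,

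$$
\Delta_{\{i\}}=\frac{\bar Y_{i\cdot}-\bar Y}{m-1},\qquad
\Delta_{\{j\}}=\frac{\bar Y_{\cdot j}-\bar Y}{n-1},\qquad
\Delta_{\{i,j\}}=\frac{\widetilde Y_{ij}}{(m-1)(n-1)}.
$$

Then (2) is the formula of Section 1.1, with $\mathrm{se}_{\rm jack}=\widehat J_1^{1/2}$. It is uniformly valid with length $O_P(\sigma_N)$ on the class used by Menzel (2021) to show that $\sigma_N$ cannot be estimated.

### 5.2 Ratios and departure from product form

A product of kernel means is the mean of a kernel evaluated on disjoint subarrays. Any rational function of kernel means can therefore be written as $\gamma=\mathbb E h_1/\mathbb E h_0$. The set

$$
\{\gamma_0:\ 0\in\mathcal I_N\text{ for the kernel }h_1-\gamma_0h_0\}
$$

has uniform asymptotic coverage at least $1-\alpha$ when $h_1-\gamma h_0$ satisfies (Li). No linearization is needed.

For the departure from product form of Le Minh (2026, Sec. 6), take for $h_1$ the kernel $h_\gamma$ defined there, and $h_0=Y_{11}Y_{22}Y_{33}Y_{44}$. Symmetrize both over $4\times4$ subarrays. Consider Poisson block models with a bounded number of blocks, block proportions at least $c>0$ and intensities in $[c,1/c]$.

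For each assignment of block labels, $X_S$ is a polynomial of bounded degree in the cells spanned by $S$. On this finite-dimensional space, the $L^2$ and $L^4$ norms are equivalent, uniformly over the compact parameter set. Proposition 2 thus gives uniform coverage over the whole class. The class contains two-group models with a non-Gaussian limit, which Corollary 15 of that paper excludes.

### 5.3 Subsampled ensembles

Let $H_W$ be any statistic of a subsample of size $p\le n/18$, possibly randomized through $\xi_W$. By Proposition 2, (H) holds as soon as $\sigma_N^2\ge c\rho_N^r\operatorname{Var}(H_W)$ for some fixed $c>0$ and $r$. The first-order projection need not dominate.

For instance, let $H_W=f(p^{-1/2}\sum_{v\in W}x_v)$, where the $x_v$ are i.i.d., bounded and standardized. Let $f$ be strictly increasing, with $f$ and all its derivatives bounded, and let $p/n\to\rho\in(0,1/18)$. The first-order variance tends to $\rho(\mathbb Ef'(g_0))^2>0$, so (H) holds. Also $|Z_S|\le C_kn^{-k/2}$ for $|S|=k$, which gives (Li) by (S6) below. The standardized statistic is bounded, so it has no Gaussian limit, yet Theorem 1 applies.

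Exact computation is expensive for large $p$. The coverage statements remain true if $\Delta_A$ is set to zero for $|A|>r_N$, for any $r_N\to\infty$ (Sec. S3).

---

# Supplementary material

## S1 Needles

In this section, $\mu$ is the standard Gaussian measure. We use three published results.

**Lemma A** (Klartag, 2017, Thm. 1.2, with normalized conditional measures). *Let $n\ge2$, $\int(1+|x|)|f|\,\mathrm d\mu<\infty$ and $\int f\,\mathrm d\mu=0$. There are a partition of $\mathbb R^n$ into sets $\ell$, a probability measure $\pi$ on the partition, and probability measures $\mu_\ell$ such that $\mu(E)=\int\mu_\ell(E)\,\pi(\mathrm d\ell)$ for every measurable $E$. For almost every $\ell$, the set $\ell$ is a point or an interval of a line, $\mu_\ell$ is a needle law in the arc-length coordinate of $\ell$, and $\int f\,\mathrm d\mu_\ell=0$.*

**Lemma B** (Szarek and Werner, 1999, Thm. 1). *Let $\mathcal K\subseteq\mathbb R^2$ be convex with positive measure, and let $\mathcal L=[a,b]\times\mathbb R$. If their $\mu$-centroids have the same first coordinate, then $\mu(\mathcal K\cap\mathcal L)\ge\mu(\mathcal K)\mu(\mathcal L)$.*

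**Lemma C** (Hargé, 2004). *If $\nu$ is a needle law with mean $m$, then $\int f(t-m)\,\nu(\mathrm dt)\le\mathbb Ef(g_0)$ for every convex $f$.*

For even convex $f$, the function $m\mapsto\mathbb Ef(m+g_0)$ is even and convex. Lemma C therefore gives

$$
\int f\,\mathrm d\nu\le\mathbb Ef(z+g_0)\quad\text{for }\nu\in\mathfrak N_z,\qquad\text{and in particular}\quad\int e^{t^2/4}\,\mathrm d\nu\le C_z. \tag{S1}
$$

**Lemma S1.** *If $\nu$ is a needle law with mean $m$, then $\nu([m-z,m+z])\ge2\Phi(z)-1$ for every $z>0$.*

*Proof.* Translations preserve needle laws, so we may take $m=0$ and $\nu=f\mu$ with $f$ log-concave. For $a\ge1$, the set $\mathcal K_a=\{(t,y):y\le-a+a^{-1}\log f(t)\}$ is convex. Put

$$f_a=\Phi(-a+a^{-1}\log f)/\Phi(-a).$$

The function $\log\Phi$ is concave, and its slope at $-a$ lies in $[a,a+1/a]$. Hence $f_a\le\max(1,f^2)$, and $f_a\to f$ as $a\to\infty$.

Since $f$ grows at most exponentially, dominated convergence shows that the first coordinate of the centroid of $\mathcal K_a$ tends to zero. Choose $s_a\to0$ so that this coordinate is the centroid of $[s_a-z,s_a+z]$. Lemma B gives

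$$
\int_{s_a-z}^{s_a+z}f_a\,\mathrm d\mu\ge\mu([s_a-z,s_a+z])\int f_a\,\mathrm d\mu .
$$

Let $a\to\infty$. ∎

*Proof of Theorem 4.* Adding a dummy coordinate if necessary, apply Lemma A to $F-\mathbb EF$. Fix a typical $\ell$, a unit vector $u$ along it, and $x\in\ell$. Let $\nu_x$ be the law of $t$ when $x+tu$ has law $\mu_\ell$. This is a needle law, and

$$\int F(x+tu)\,\nu_x(\mathrm dt)=\mathbb EF.$$

It belongs to $\mathfrak N_z$ when $x$ is within distance $z$ of the centroid of $\mu_\ell$. By Lemma S1, such points have $\mu_\ell$-measure at least $1-\alpha$. The two bounds in the theorem are semicontinuous in $x$, so the event is measurable. Integrating over $\ell$ completes the proof. ∎

*Proof of Proposition 5.* For affine $F$, the interval is $F(g)\pm z|\nabla F|$. For the second claim, take $F(x)=x^{2r}$, with $s=0$ in the case of point masses. By Lemma C after scaling, and Minkowski's inequality, the upper endpoint is at most $(|g_0|+z+s\|g_0\|_{2r})^{2r}$. The mean is $\|g_0\|_{2r}^{2r}$. Coverage therefore requires $|g_0|\ge(1-s)\|g_0\|_{2r}-z$, and the right side diverges with $r$. ∎

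To pass to limits, we will need the mean to lie inside the interval with a uniform margin. The next lemma provides it on one needle.

**Lemma S2.** *Let $0<z'<z$ and $K,\delta>0$. There is $\eta>0$ with the following property. Let $P$ be a real polynomial with $|P(t)|\le Ke^{|t|^2/4}$ on $\mathbb C$. Let $\nu\in\mathfrak N_{z'}$ satisfy $\int P\,\mathrm d\nu=0$ and $\nu(|P|\ge\delta)\ge1/2$. Then $\int P\,\mathrm d\nu'\ge\eta$ for some $\nu'\in\mathfrak N_z$.*

*Proof.* Otherwise, there are such pairs $(P_n,\nu_n)$ with $\int P_n\,\mathrm d\nu'<1/n$ for all $\nu'\in\mathfrak N_z$. By (S1), $\int e^{t^2/3}\,\mathrm d\nu_n$ is bounded. Along a subsequence, $\nu_n\to\nu$ weakly and, by Montel's theorem, $P_n\to P$ locally uniformly. Then $\nu(|P|\ge\delta)\ge1/2$. Uniform integrability gives, for $a\in\mathbb R$ and $b\ge0$,

$$
\int P_ne^{at-bt^2}\,\mathrm d\nu_n\to G(a,b):=\int Pe^{at-bt^2}\,\mathrm d\nu ,
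$$

and the same holds with $1$ or $t$ in place of $P_n$ and $P$.

The mean of $\nu$ lies in $[-z',z']$. Choose $s>0$ so that, for $(a,b)\in[-s,s]\times[0,s]$, the normalized measure $e^{at-bt^2}\nu$ has its mean in $(-z,z)$. Such tilts preserve needle laws, so the corresponding tilt of $\nu_n$ eventually belongs to $\mathfrak N_z$. Hence $G\le0$ on this rectangle, while $G(0,0)=0$.

The function $(a,\tau)\mapsto G(a,s-\tau)$ solves the heat equation and attains its maximum at $(0,s)$. By the strong maximum principle, $G$ vanishes on the rectangle. The entire function $a\mapsto\int Pe^{at}\,\mathrm d\nu$ is then zero. Thus $P=0$ $\nu$-almost everywhere, a contradiction. ∎

## S2 Multilinear Gaussian polynomials

### S2.1 Notation

We identify a vector $T=(T_A)_{A\subseteq\mathcal V}$ with the polynomial $T(u)=\sum_AT_Au^A$. Put

$$\|T\|_\lambda^2=\sum_A\lambda^{|A|}T_A^2,\qquad \|T\|=\|T\|_2,\qquad (\tau_xT)(u)=T(x+u).$$

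The coefficients of $\tau_xT$ are the partial derivatives $\partial_AT(x)$. The Cauchy–Schwarz inequality and orthogonality give

$$
|T(u)|\le\|T\|_\lambda\,e^{|u|^2/(2\lambda)}\quad(u\in\mathbb C^{\mathcal V}),\qquad
\mathbb E\|\tau_gT\|_\lambda^2=\|T\|_{1+\lambda}^2 . \tag{S2}
$$

Let $b^+(T)$ and $b^-(T)$ be the supremum and infimum of $\int T(tu)\,\nu(\mathrm dt)$ over $|u|\le1$ and $\nu\in\mathfrak N_z$. Define also

$$
J_k(T)=\sum_{|A|=k}T_A^2,\qquad V(T)=\sum_{k\ge1}(-1)^{k+1}J_k(T),\qquad R(T)=\max_{j,l\ge1}\|T^{[j,l]}\|_{\rm op},
$$

and $\Psi(T)=(T_\varnothing,b^+(T),b^-(T),R(T),V(T))$.

By (S1) and (S2), $b^\pm$ are $C_z$-Lipschitz for $\|\cdot\|$. Since $\|T^{[j,l]}\|_{\rm HS}^2=\binom{j+l}jJ_{j+l}(T)\le\|T\|^2$, the seminorm $R$ is $1$-Lipschitz. Thus $\Psi$ is Lipschitz on each ball, uniformly in $\mathcal V$. It is also invariant under the changes $T(u)\mapsto T((\omega_vu_v)_v)$ with $\omega\in\{\pm1\}^{\mathcal V}$.

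For $|u|\le1$ and $k\ge2$, we have $\sum_{|B|=k-1}(u^B)^2\le1/(k-1)!$ and

$$k\sum_{|A|=k}T_Au^A=u^\top T^{[1,k-1]}(u^B)_B.$$

Together with (S1), this gives

$$
\big|b^\pm(T)-T_\varnothing\mp zJ_1(T)^{1/2}\big|\le\sum_{k\ge2}\frac{m_k\,\|T^{[1,k-1]}\|_{\rm op}}{k\sqrt{(k-1)!}} . \tag{S3}
$$

### S2.2 Small balls and a uniform margin

For bounded degree, the next lemma follows from Carbery and Wright (2001). We need it without a bound on the degree.

**Lemma S3.** *For $K,\varepsilon>0$, there is $\delta>0$ such that $\mathbb P(|y(g)|<\delta)\le\varepsilon$ for every multilinear $y$ with $\|y\|_1=1$ and $\|y\|_4^2\le K$.*

*Proof.* Write $J_k=J_k(\tau_gy)$, so that $J_0=y(g)^2$.

**(i)** We first show that some derivative of bounded order is not small. Apply Theorem 4 at level $\varepsilon/3$, with critical value $\tilde z$, to $F=y^2$, whose mean is $1$. By (S1) and (S2), with probability at least $1-\varepsilon/3$,

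$$
1\le\|\tau_gy\|_{5/2}^2\ \mathbb E\,e^{2(\tilde z+g_0)^2/5}.
$$

The last expectation is finite. Moreover, $\mathbb E\sum_{k>r}(5/2)^kJ_k\le(5/6)^rK$ by (S2). Hence there are $r\ge1$ and $\delta_r>0$, depending only on $(K,\varepsilon)$, such that $\max_{k\le r}J_k>\delta_r^2$ with probability at least $1-2\varepsilon/3$.

**(ii)** Next, we descend from $J_{k+1}$ to $J_k$. Let $G=(\partial_Ay)_{|A|=k}$ and $\varphi(x)=\delta x/(\delta^2+|x|^2)^{1/2}$. Then $|\varphi|\le\delta$. The Jacobian of $\varphi$ is positive semidefinite everywhere, and it is at least $2^{-3/2}$ times the identity where $|x|\le\delta$.

We have $\sum_v|\partial_vG|^2=(k+1)J_{k+1}$. With $\mathsf L$ the Ornstein–Uhlenbeck operator, Gaussian integration by parts gives

$$
2^{-3/2}\,\mathbb E[J_{k+1}\mathbf 1\{J_k\le\delta^2\}]\le\sum_v\mathbb E\langle\partial_v\varphi(G),\partial_vG\rangle=\mathbb E\langle\varphi(G),-\mathsf LG\rangle\le\delta\sqrt{2K}.
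$$

The last step uses $\mathbb E|\mathsf LG|^2\le\sum_S2^{|S|}|S|^2y_S^2\le2K$.

We can therefore choose $\delta_{r-1}\ge\dots\ge\delta_0>0$ successively, all at most $\delta_r$, so that

$$\mathbb P(J_k\le\delta_k^2,\ J_{k+1}>\delta_{k+1}^2)\le\varepsilon/(3r).$$

Outside these $r$ events, $J_0\le\delta_0^2$ implies $\max_{k\le r}J_k\le\delta_r^2$. By (i), $\mathbb P(J_0\le\delta_0^2)\le\varepsilon$. ∎

**Lemma S4.** *For $K,\varepsilon>0$, there is $\eta>0$ such that*

$$
\mathbb P\big(b^-(\tau_gy)\le-\eta,\ b^+(\tau_gy)\ge\eta\big)\ge1-\alpha-\varepsilon
$$

*for every multilinear $y$ with $y_\varnothing=0$, $\|y\|_1\ge1/2$ and $\|y\|_5^2\le K$.*

*Proof.* Choose $z'\in(0,z)$ with $2\Phi(z')-1\ge1-\alpha-\varepsilon/3$. By (S2), choose $K'$ with $\mathbb P(\|\tau_gy\|>K')\le\varepsilon/3$. By Lemma S3, choose $\delta$ with $\mathbb P(|y(g)|<\delta)\le\varepsilon/6$. These choices do not depend on $y$. Let $\eta$ be given by Lemma S2 for $(z',z,K',\delta)$, and let $E$ be the event in the statement.

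Apply Lemma A to $y$. Suppose that $\mu_\ell(|y|<\delta)\le1/2$, that $x\in\ell$ is within $z'$ of the centroid, and that $\|\tau_xy\|\le K'$. By (S2), Lemma S2 applies to $\nu_x$ and to both polynomials $P(t)=\pm y(x+tu)$, with $u$ and $\nu_x$ as in the proof of Theorem 4. Hence $x\in E$. By Lemma S1, for almost every $\ell$,

$$
\mu_\ell(E^c)\le\alpha+\varepsilon/3+\mu_\ell(\|\tau_xy\|>K')+2\mu_\ell(|y|<\delta).
$$

This bound is trivial when $\mu_\ell(|y|<\delta)>1/2$. Integrate over $\ell$. ∎

### S2.3 The two spectral regimes

**Lemma S5.** *Let $y_n$ be multilinear polynomials with zero constant term and $\|y_n\|_5^2\le K$.*

1. *If $R(y_n)\to0$ and $\|y_n\|_1\to1$, then $y_n(g)$ converges in law to $\mathcal N(0,1)$ and $V(\tau_gy_n)\to1$ in probability. Moreover, $b^+(\tau_gy_n)\ge y_n(g)+z-o_P(1)$ and $b^-(\tau_gy_n)\le y_n(g)-z+o_P(1)$.*
2. *If $R(y_n)\ge\delta_0>0$, then $1/R(\tau_gy_n)$ is bounded in probability.*

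*Proof.* We omit the index $n$.

**Proof of 1.** Removing the terms of degree above $r$ does not increase $R(y)$. By (S2), it changes $\tau_gy$ by at most $(3/5)^rK$ in mean square. It therefore suffices to treat degree at most $r$, and then to let $r\to\infty$.

Write $y(g)=\sum_sI_s(f_s)$ as a sum of multiple Wiener integrals, where $f_s(v_1,\dots,v_s)=y_{\{v_1,\dots,v_s\}}/s!$ for distinct vertices and $f_s=0$ otherwise. Every matrix unfolding of $f_s$ with two nonempty index groups has operator norm at most $C_rR(y)$. Consequently,

$$
\|f_s\otimes_if_{s'}\|_{\rm HS}\le C_rR(y)\|y\|_1\to0\qquad\text{for }1\le i\le\min(s,s'),\text{ unless }i=s=s'. \tag{S4}
$$

The contraction criterion for sums of chaoses (Nourdin and Peccati, 2012, Thm. 6.3.1) gives the normal limit.

For $1\le j\le k$, contract the $k$-th derivative tensor of $y$ at $g$ with itself over $j$ indices. By the product formula, the result is a bounded linear combination of tensor-valued integrals of the kernels $f_s\otimes_{i+j}f_{s'}$, with $0\le i\le\min(s,s')-k$. The exception in (S4) occurs only for $j=k$, and it then gives the constant term.

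Taking $j=k$ shows that $\operatorname{Var}J_k(\tau_gy)\to0$. Taking $j<k$ shows that the Gram matrices of the unfoldings tend to zero, so $R(\tau_gy)\to0$ in probability.

Finally, $\mathbb EJ_k(\tau_gy)=\sum_S\binom{|S|}ky_S^2$. Hence $\mathbb EV(\tau_gy)=\|y\|_1^2$ and $\mathbb EJ_1(\tau_gy)\ge\|y\|_1^2$. The claims on $b^\pm$ follow from (S3).

**Proof of 2.** Choose $j,l$ and unit vectors $a,b$ with $a^\top y^{[j,l]}b\ge\delta_0$, and put $k=j+l$. Since $\delta_0^2\le(2/5)^kK$, the integer $k$ is bounded. The multilinear polynomial $P(x)=a^\top(\tau_xy)^{[j,l]}b$ has constant term at least $\delta_0$. By the Cauchy–Schwarz inequality,

$$
\|P\|_4^2\le2^k\sum_S\binom{|S|}k4^{|S|}y_S^2\le C_kK .
$$

Since $R(\tau_gy)\ge|P(g)|$, Lemma S3 applied to $P/\|P\|_1$ proves the claim. ∎

## S3 Comparison with a Gaussian polynomial

Let $Z(u)=\sum_SZ_Su^S$ and $\widehat T=(\widehat Q-\theta_N)/\sigma_N$. Then $\theta_N\in\mathcal I_N$ if and only if $b^-(\widehat T)\le0\le b^+(\widehat T)$. This section proves the following result.

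**Proposition S6.** *Assume (Li) and (H), and let $g$ be independent of the array. For every bounded continuous $f:\mathbb R^5\to\mathbb R$,*

$$
\mathbb Ef(\Psi(\widehat T))-\mathbb Ef(\Psi(\tau_gZ))\to0 .
$$

*Moreover, $\|Z\|_1^2\to1$ in probability.*

### S3.1 The iterated jackknife

We write $\mathbf 1$ for the vector of ones.

**Lemma S7.** *$\mathbb E\|\widehat T\|^2\le\kappa_N$ and $\mathbb E\|\widehat T-\tau_{\mathbf 1}Z\|^2\le32\kappa_N/L_N$.*

*Proof.* If $B$ has $b_i$ vertices of type $i$, then

$$
\frac{U^{(-B)}-\theta_N}{\sigma_N}=\sum_{S\cap B=\varnothing}Z_S\prod_i\frac{(n_i)_{s_i}}{(n_i-b_i)_{s_i}} .
$$

Iterate the identity $1/(x-1)_s-1/(x)_s=s/(x)_{s+1}$. For $A$ contained in a subarray, we obtain

$$
\widehat T_A=\sum_SZ_S\prod_i(-1)^{j_i}\frac{s_i^{(j_i)}}{(n_i-s_i)_{j_i}},
$$

where $j_i$ counts the vertices of type $i$ in $A\setminus S$. The terms with $S\supseteq A$ sum to $(\tau_{\mathbf 1}Z)_A$.

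Fix $S$ and $(j_i)$. Sum the squared coefficient of $Z_S$, with weight $2^{|A|}$, over the corresponding sets $A$. The choices of $A\cap S$ contribute at most $3^{|S|}$, and there are $\prod_i\binom{n_i-s_i}{j_i}$ choices of $A\setminus S$. The sum is therefore at most

$$
3^{|S|}\prod_i2^{j_i}\,\frac{s_i^{(j_i)}}{j_i!}\cdot\frac{s_i^{(j_i)}}{(n_i-s_i)_{j_i}} .
$$

Since $s_i,j_i\le p_i\le n_i/18$, the last fraction is a product of $j_i$ ratios, each at most $1/8$. When $j_i\ge1$, the first ratio is also at most $2|S|/L_N$. Now

$$\sum_{j\ge0}\frac{s^{(j)}}{j!}4^{-j}=(4/3)^s.$$

The sum over all $(j_i)$ is thus at most $4^{|S|}$. The sum over $(j_i)\ne0$ is at most $16|S|4^{|S|}/L_N\le32\cdot5^{|S|}/L_N$. Orthogonality of the $Z_S$ gives both bounds. ∎

By orthogonality, $\mathbb E\|\tau_{\mathbf 1}Z\|_4^2=\kappa_N$. The terms of $\tau_{\mathbf 1}Z$ of degree above $r_N$ therefore have mean squared norm at most $2^{-r_N}\kappa_N$. This justifies the truncation in Section 5.3.

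### S3.2 Dimension-free smoothing

Fix $r$ and consider polynomials of degree at most $r$. Call a family of functions of $T$, indexed by $\mathcal V$, *smooth* if the functions are $C^3$ and, on each ball, they and their first three derivatives are bounded uniformly in $\mathcal V$. Call it *tame* if, on each ball, it is a limit of smooth families, uniformly in $T$ and $\mathcal V$.

Smooth families form an algebra. By the Weierstrass theorem, a continuous function of finitely many tame families is tame.

**Lemma S8.** *The coordinates of $\Psi$ are tame.*

*Proof.* The functions $T_\varnothing$ and $V$ are smooth. For a matrix $M=T^{[j,l]}$, the function $\operatorname{tr}(MM^\top)^q$ is smooth. Its $2q$-th root lies between $\|M\|_{\rm op}$ and $\|M\|_{\rm op}^{1-1/q}\|M\|_{\rm HS}^{1/q}$. Letting $q\to\infty$ shows that $R$ is tame.

Put $\psi(T)=\max_{|u|\le1}T(u)$. Then $b^+(T)$ is the supremum of $\psi((a_{|A|}T_A)_A)$ over the moment vectors $(a_0,\dots,a_r)$ of laws in $\mathfrak N_z$. These vectors form a bounded set, which can be replaced by a finite net. Also $b^-(T)=-b^+(-T)$. It remains to show that $\psi$ is tame. Fix a ball $\|T\|\le K$ and $\eta\in(0,1/2]$.

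**(i)** We first locate a near-maximizer. Let $M=M(T)$ have entries $M_{v,B}=T_{B\cup\{v\}}$ for $v\notin B$, and zero otherwise. Then

$$\|M\|_{\rm HS}\le\|T\|,\qquad \nabla T(u)=M(u^B)_B,\qquad |(u^B)_B|\le e^{|u|^2/2}.$$

In particular, $T(\cdot)$ is $e^2K$-Lipschitz on $\{|u|\le2\}$.

Let $\Pi$ project onto the left singular vectors of $M$ with singular value at least $\eta$. On the unit ball, $|(I-\Pi)\nabla T|\le2\eta$. If $u_*$ is a maximizer, then $u_0=\Pi u_*$ satisfies $T(u_0)\ge\psi(T)-2\eta$. Moreover, $u_0=Mw$ for some $w$ with $|w|\le1/\eta$.

**(ii)** Next, we find $u_0$ by a random search. Let $\Gamma$ be a standard Gaussian vector indexed by the columns of $M$. Put $s=\eta/(2K)$ and $\mathsf u=sM\Gamma$. Markov's inequality gives $\mathbb P(|\mathsf u|\le\eta)\ge3/4$. Shifting a symmetric set by $w/s$ multiplies its Gaussian measure by at least $e^{-|w|^2/(2s^2)}$. Hence

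$$
\mathbb P(|\mathsf u-u_0|\le\eta)\ge c:=\tfrac34\exp(-2K^2/\eta^4).
$$

**(iii)** Let $\chi$ be a smooth function of $|u|^2$ with values in $[0,1]$, equal to $1$ for $|u|\le1+\eta$ and to $0$ for $|u|\ge1+2\eta$. Put

$$\beta=\eta^{-1}\log(1/c),\qquad \Xi(T)=\mathbb E\big[\chi(\mathsf u)e^{\beta T(\mathsf u)}\big].$$

By (i) and (ii),

$$
c\,e^{\beta\{\psi(T)-2\eta-e^2K\eta\}}\le\Xi(T)\le e^{\beta\{\psi(T)+2e^2K\eta\}} .
$$

Thus $|\beta^{-1}\log\Xi-\psi|\le(3+2e^2K)\eta$ on the ball, and $\Xi$ is bounded away from zero there.

Finally, $\Xi$ is smooth. Indeed, $(T,u)\mapsto T(u)$ is a polynomial of degree at most $r+1$ that is bounded on balls uniformly in $\mathcal V$, by (S2). Its derivatives are then bounded in the same way. The vector $\mathsf u$ is linear in $T$, and $\mathbb E|M(T')\Gamma|^3\le C\|T'\|^3$ for every direction $T'$. The chain rule gives the required bounds. Since $\eta$ is arbitrary, $\psi$ is tame. ∎

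### S3.3 Proof of Proposition S6

**(i) Reduction to smooth test functions.** By Lemma S7 and the Lipschitz property of $\Psi$, we may replace $\widehat T$ by $\tau_{\mathbf 1}Z$. Removing the $Z_S$ with $|S|>r$ changes $\tau_{\mathbf 1}Z$ and $\tau_gZ$ by at most $(3/5)^r\kappa_N$ in mean square. It does not increase $\Lambda_N$. We may therefore assume that $Z$ has degree at most a fixed $r$.

Let $\omega$ be a vector of independent random signs, independent of the array. Put

$$D_x(u)=\sum_SZ_Sx^S(\mathbf 1+u)^S.$$

Then $D_{\mathbf 1}=\tau_{\mathbf 1}Z$, and $D_\omega(u)=(\tau_\omega Z)((\omega_vu_v)_v)$. By sign invariance, $\Psi(D_\omega)=\Psi(\tau_\omega Z)$. It suffices to compare $D_{\mathbf 1}$ with $D_\omega$, and $\tau_\omega Z$ with $\tau_gZ$.

All four vectors have mean squared norm at most $3^r$. By Lemma S8, $f\circ\Psi$ is tame. We approximate it on a large ball and multiply by a smooth cutoff in $\|T\|^2$. It then suffices to treat functions $\varphi$ whose first three derivatives are bounded everywhere, uniformly in $\mathcal V$. For such functions,

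$$
\big|\varphi(a+b)-\varphi(a)-\varphi'(a)b-\tfrac12\varphi''(a)[b,b]\big|\le C\vartheta(\|b\|),\qquad\vartheta(x)=\frac{x^3}{1+x}. \tag{S5}
$$

The function $\vartheta$ is convex and increasing, and lies within a factor $2$ of $\min(x^2,x^3)$.

We use the following consequence of Bonami's inequality (O'Donnell, 2014, Ch. 9). If $b$ is a Hilbert-valued multilinear polynomial of degree at most $r$ in independent signs and standard normal variables, and $\mathbb E\|b\|^2\le C_rq$, then $\mathbb E\vartheta(\|b\|)\le C_r'\min(q,q^{3/2})$.

**(ii) From $D_{\mathbf 1}$ to $D_\omega$.** Replace the coordinates $x_v=1$ by $\omega_v$ one at a time. At step $v$, write $D_x=a+x_vb$, where $b$ collects the terms with $S\ni v$. Given $\mathcal F_{\mathcal V\setminus\{v\}}$ and the other signs, $a$ is fixed and $b$ is centered.

For both $b$ and $\omega_vb$, the linear term in (S5) has mean zero. The two quadratic terms are identical. The step therefore costs at most $C\,\mathbb E\vartheta(\|b\|)$.

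To bound this cost, consider a coordinate $w\ne v$ with $x_w=1$. Write $b=a'+b'$, where $b'$ collects the terms with $S\ni w$. Given $\mathcal F_{\mathcal V\setminus\{w\}}$ and the signs already introduced, $a'$ is fixed and $b'$ is centered. Let $b''$ be a conditionally independent copy of $b'$. Jensen's inequality, symmetry and convexity give

$$
\mathbb E\vartheta(\|a'+b'\|)\le\mathbb E\vartheta(\|a'+\omega_w(b'-b'')\|)\le\mathbb E\vartheta(\|a'+2\omega_wb'\|).
$$

We may thus replace every such $x_w$ successively by $2\omega_w$. Given the array, the resulting vector is a polynomial in the signs with mean squared norm at most $12^r\,\mathrm{Inf}_v$. The step costs at most $C\,\mathbb E\min(\mathrm{Inf}_v,\mathrm{Inf}_v^{3/2})$, and all steps together cost at most $C\Lambda_N$.

**(iii) From $\tau_\omega Z$ to $\tau_gZ$.** Condition on the array and replace $\omega_v$ by $g_v$ one at a time. At step $v$,

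$$\tau_xZ=a+x_vb,\qquad b(u)=\sum_{S\ni v}Z_S(x+u)^{S\setminus\{v\}}.$$

The pair $(a,b)$ does not depend on $x_v$, and the first two moments of $\omega_v$ and $g_v$ agree. The conditional mean of $\|x_vb\|^2$ is at most $3^r\,\mathrm{Inf}_v$. By (S5), the total cost is again at most $C\Lambda_N$. This proves the first claim.

**(iv) The sum of squares.** We return to the untruncated $Z$. Order the vertices, and let $\mathbb E_v$ denote conditional expectation given $\mathcal F_{\{1,\dots,v\}}$. Since $\|Z\|_1^2-\mathrm{Inf}_v$ is $\mathcal F_{\mathcal V\setminus\{v\}}$-measurable,

$$
\|Z\|_1^2-1=\sum_v(\mathbb E_v-\mathbb E_{v-1})\,\mathrm{Inf}_v .
$$

Split each $\mathrm{Inf}_v$ according to whether it exceeds $1$. The small parts give orthogonal martingale differences, and we bound the large parts in $L^1$. This gives $\mathbb E\big|\|Z\|_1^2-1\big|\le\Lambda_N^{1/2}+2\Lambda_N\to0$. ∎

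## S4 Proofs of the main results

*Proof of Theorem 1.* **Proof of 1.** Fix $\varepsilon>0$ and take $K=\sup_N\kappa_N/\varepsilon$. Let $\eta$ be given by Lemma S4. By Markov's inequality and Proposition S6, $Z$ satisfies the assumptions of that lemma with probability at least $1-\varepsilon-o(1)$.

Choose a continuous $f:\mathbb R^5\to[0,1]$ that equals $1$ where $b^+\le0$ or $b^-\ge0$, and equals $0$ where $b^+\ge\eta$ and $b^-\le-\eta$. By Proposition S6, and Lemma S4 applied conditionally on the array,

$$
\mathbb P(\theta_N\notin\mathcal I_N)\le\mathbb Ef(\Psi(\widehat T))=\mathbb Ef(\Psi(\tau_gZ))+o(1)\le\alpha+2\varepsilon+o(1).
$$

**Proof of 2.** The length is $\sigma_N\{b^+(\widehat T)-b^-(\widehat T)\}\le2C_z\sigma_N\|\widehat T\|$. Apply Lemma S7.

**Proof of 3.** For every $r$, we have $\sum_{|S|\ge2}3^{|S|}\mathbb E[Z_S^2]\le3^ro(1)+(3/5)^r\kappa_N$, so this sum tends to zero. By Lemma S7, $\widehat T$ is therefore within $o_P(1)$ in norm of the affine polynomial $\sum_vZ_{\{v\}}(1+u_v)$. For this polynomial,

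$$b^\pm=\sum_vZ_{\{v\}}\pm z\Big(\sum_vZ_{\{v\}}^2\Big)^{1/2}.$$

The sum of squares tends to $1$ by Proposition S6. Since $Z_{\{v\}}^2\le\mathrm{Inf}_v$, Lindeberg's theorem shows that $\sum_vZ_{\{v\}}$ is asymptotically standard normal. ∎

*Proof of Proposition 2.* The bound $\kappa_N\le5^d$ is immediate. For given counts $(s_i)$, the number $c_S$ is the proportion of the sets with these counts that lie in one subarray. Their contribution to $\sigma_N^2$ is thus $c_S\le\rho_N^{|S|}$ times their contribution to $\operatorname{Var}(H_W)$. Splitting $\kappa_N$ at $|S|=r$ and using $5\rho_N<1$ proves part 1.

For part 2, let $h(x)=\min(x,x^{3/2})$, and let $\mathrm{Inf}_v^r$ be the part of $\mathrm{Inf}_v$ with $|S|\le r$. Since $h$ is $3/2$-Lipschitz,

$$
\Lambda_N\le\sum_v\mathbb Eh(\mathrm{Inf}_v^r)+\tfrac32\kappa_N\max_{s>r}s5^{-s}. \tag{S6}
$$

Put $\iota_v=\mathbb E\,\mathrm{Inf}_v^r$. Then $\sum_v\iota_v\le r$, and $\iota_v\le r/L_N$ by symmetry within each type. The variable $\mathrm{Inf}_v^r$ is $\iota_v$ times a convex combination of the ratios $\zeta_S=X_S^2/\mathbb E[X_S^2]$. Also, $h$ lies within a factor $2$ of the convex function $x^{3/2}/(1+x^{1/2})$. By Jensen's inequality, the sum in (S6) is at most

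$$
2r\max_{|S|\le r}\mathbb E\big[\zeta_S\min\{1,(r\zeta_S/L_N)^{1/2}\}\big].
$$

This tends to zero by uniform integrability. Let $r\to\infty$. ∎

*Proof of Corollary 3.* The inclusion follows from (S3), and it gives the coverage. The half-width in (2), divided by $\sigma_N$, is a seminorm of $\widehat T$. Since $z\le m_1$ and $\|T^{[1,k-1]}\|_{\rm HS}^2=kJ_k(T)$, this seminorm is at most $\sum_{k\ge1}m_k(J_k(T)/k!)^{1/2}$. With $g_0'$ an independent copy of $g_0$,

$$
\sum_{k\ge0}\frac{m_k^2}{2^kk!}=\mathbb E\,e^{|z+g_0||z+g_0'|/2}\le\big(\mathbb E\,e^{(z+g_0)^2/4}\big)^2=C_z^2 .
$$

The seminorm is thus at most $C_z\|T\|$. Parts 2 and 3 follow as in Theorem 1. ∎

*Proof of Theorem 6.* The length bound follows from $|V(T)|\le\|T\|^2$, $z\le C_z$ and Lemma S7.

**(i)** For the coverage, define the open subset of $\mathbb R^5$

$$
\mathcal B_\eta=\{b^+<\eta\ \text{ or }\ b^->-\eta\}\ \cup\ \{R<\eta,\ T_\varnothing^2>z^2V-\eta\}.
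$$

We claim that, for $K,\varepsilon>0$, there is $\eta>0$ such that $\mathbb P(\Psi(\tau_gy)\in\mathcal B_\eta)\le\alpha+\varepsilon$ whenever $y_\varnothing=0$, $|\|y\|_1-1|\le\eta$ and $\|y\|_5^2\le K$.

Otherwise, take counterexamples $y_n$ with $\eta_n\to0$. Along a subsequence, one of two cases occurs.

- The numbers $R(y_n)$ are bounded away from zero. Then the second event has vanishing probability by Lemma S5(2). The first has probability at most $\alpha+\varepsilon/2$ eventually, by Lemma S4.
- We have $R(y_n)\to0$. Then, by Lemma S5(1), each event implies $|y_n(g)|\ge z-o_P(1)$. Their union has probability at most $\alpha+o(1)$.

Both cases are contradictory, which proves the claim.

**(ii)** By Lemma S7, $\varepsilon_N|V(\widehat T)|^{1/2}\to0$ in probability. Hence, outside an event of vanishing probability, $\theta_N\notin\mathcal I_N^*$ implies $\Psi(\widehat T)\in\mathcal B_{\eta/2}$. The closure of $\mathcal B_{\eta/2}$ lies in $\mathcal B_\eta$. Apply Proposition S6 to a continuous function between their indicators, and apply the claim conditionally on the array with $K=\sup_N\kappa_N/\varepsilon$. The probability of noncoverage is at most $\alpha+2\varepsilon+o(1)$.

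**(iii)** Suppose now that $\widehat R=o_P(\varepsilon_N\sigma_N)$. Proposition S6 gives $R(\tau_gZ)\to0$ in probability. Since $\|Z\|_5$ is bounded in probability, Lemma S5(2) forces $R(Z)\to0$ in probability.

Apply Lemma S5(1) conditionally on the array, and then Proposition S6 again. This shows that $(U_N-\theta_N)/\sigma_N$ is asymptotically standard normal and that $\widehat V/\sigma_N^2\to1$ in probability. The Wald interval is then selected with probability tending to one. ∎

*Proof of Proposition 7.* By Lemma S7, it suffices to bound $M=(\tau_{\mathbf 1}Z)^{[j,l]}$. Expanding the trace gives

$$
\mathbb E\|M\|_{\rm op}^4\le\mathbb E\operatorname{tr}(MM^\top)^2\le C\sum\big|\mathbb E[Z_{S_1}Z_{S_2}Z_{S_3}Z_{S_4}]\big| ,
$$

where the sum is over quadruples in which cyclically consecutive sets intersect. Expand each $Z_S$ into the labeled projections of Le Minh (2026, Sec. S1.1).

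If the four projections form two identical pairs, the intersection constraint forces a vertex common to all four. By Lemma S2.5(iii) of that paper, such terms contribute at most $CL_N^{-1}$. By its Lemma S2.10, all the other terms contribute at most $C(L_N^{-1/2}+\Upsilon_N^{1/4})$ in absolute value. Taking fourth roots proves the result. ∎
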